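\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{Closed $^*$-Ideals of Star Products and\\ Morita Equivalence of Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{\mathrm{i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\SP}[1]{\left\langle #1\right\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Lat}{\mathfrak L}
\newcommand{\Linv}{\mathfrak L^{\mathrm{inv}}}
\newcommand{\HH}{\mathfrak H}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
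\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Following Bursztyn and Waldmann, a $^*$-ideal of a star product algebra is called closed if it is the kernel of a $^*$-representation on a pre-Hilbert space over $\mathbb C[[\lambda]]$. We study these ideals on arbitrary Poisson manifolds. First, we show that they are automatically closed in the Fr\'echet topology and are determined by their Taylor series. Second, we prove a Rieffel correspondence for Xu's geometric Morita equivalence: the Kontsevich star products of Morita equivalent Poisson manifolds have isomorphic lattices of closed $^*$-ideals invariant under Hamiltonian time evolutions. The algebras themselves need not be Morita equivalent. The result holds for every weak dual pair with connected fibres, with no assumption of integrability or regularity. We finally determine all closed $^*$-ideals in the symplectic case, and we classify the invariant ones supported on a closed symplectic leaf in terms of the transverse quantum algebra and the fundamental group of the leaf.
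\end{abstract}

\tableofcontents

\section{Introduction}

The observable algebras of deformation quantization \cite{BFFLS} are $^*$-algebras over $\mathbb C[[\lambda]]$. Since $\mathbb R[[\lambda]]$ is ordered, they can be represented on pre-Hilbert spaces \cite{BoW98}. Bursztyn and Waldmann \cite{BW01} called the kernels of such representations \emph{closed} $^*$-ideals, and proved that their lattice is preserved by formal Morita equivalence. For $C^*$-algebras this gives back the Rieffel correspondence. They also computed the lattice for the undeformed algebra $C^\infty(M)$, as a first step towards star products.

For star products, algebraic Morita equivalence is a narrow relation. It forces the underlying Poisson manifolds to be isomorphic, and it has been classified in \cite{BDW}. Poisson geometry has its own Morita equivalence, due to Xu \cite{Xu}, which is much wider. It identifies the geometry transverse to the symplectic leaves and relates manifolds of different dimensions. How the two notions are related under quantization is an old question, see \cite{BWe,BOW}, and \cite{BOW} gives an answer for deformations of the zero Poisson structure. In general one cannot expect the quantized algebras to be Morita equivalent, so one should ask which of their invariants depend only on the geometric Morita class. In this paper we show that the ideal theory does.

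First, we establish two analytic facts for arbitrary Hermitian star products. Although representations are not assumed to be continuous, their kernels are always Fr\'echet closed (Theorem~\ref{ContThm}). Moreover, Whitney's spectral theorem \cite{Whi} remains true after quantization (Theorem~\ref{WhitneyThm}). Closed $^*$-ideals therefore form a sheaf and can be studied through Taylor series. The proofs adapt classical arguments of Bade and Curtis \cite{BC}, Tougeron \cite{Tou} and Whitney. Locality of formal GNS representations was studied before in \cite{Wal00}.

Second, we call a closed $^*$-ideal \emph{invariant} if it is preserved by all Hamiltonian time evolutions. In a $C^*$-algebra this would be automatic. Here it is not, because $\exp(\im H/\lambda)$ is not an element of the algebra. Our main result (Theorem~\ref{MainThm}) is the following: \emph{if two Poisson manifolds are joined by a weak dual pair with connected fibres, in particular if they are Morita equivalent, then their Kontsevich star products have isomorphic lattices of invariant closed $^*$-ideals.} Near a point this is suggested by Weinstein's splitting theorem. The difficulty is global: local identifications of the two quantizations are ambiguous up to outer automorphisms, and these move ideals (Remark~\ref{SharpRem}). We avoid gluing altogether, by showing that the two manifolds become isomorphic on suitable open subsets after each is multiplied by a symplectic manifold. This is reminiscent of the stable isomorphism theorem of Brown, Green and Rieffel \cite{BGR}, and it rests on the normal form theorem of Frejlich and M\u arcu\c t \cite{FM17}.

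Finally, we compute. On a symplectic manifold, the closed $^*$-ideals are the ideals of series which are flat on a closed subset. On any Poisson manifold, the invariant closed $^*$-ideals supported on a closed leaf $L$ correspond to the closed $^*$-ideals of the transverse quantum algebra which are fixed by $\pi_1(L)$ (Theorem~\ref{LeafThm}). If there are finitely many leaves, every invariant closed $^*$-ideal is an intersection of ideals induced from transverse algebras. The closest earlier results of this kind are Losev's correspondences of ideals for $W$-algebras and symplectic reflection algebras, based on his quantum slices \cite{Los10,Los11,Los12}. They concern algebraic quantizations and do not involve positivity. We do not give an intrinsic description of the closed $^*$-ideals of the transverse algebras themselves. That would be a noncommutative real Nullstellensatz, of the kind obtained for nilpotent enveloping algebras in \cite{SS}.

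The paper is organized as follows. Section~\ref{PrelimSec} fixes the notation. Section~\ref{ContSec} contains the two analytic theorems. In Section~\ref{InvSec} we introduce invariant ideals and show that they are insensitive to symplectic factors. The main theorem is proved in Section~\ref{MoritaSec}, and Section~\ref{ExSec} contains the computations.

\section{Preliminaries}
\label{PrelimSec}

Manifolds are Hausdorff and second countable. A \emph{star product} on a Poisson manifold $(M,\pi)$ is an associative product $f\star g=\sum_r\lambda^rC_r(f,g)$ on $\A(M)=C^\infty(M)[[\lambda]]$ with unit $1$, where the $C_r$ are bidifferential, $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\im\{f,g\}$. All star products are assumed \emph{Hermitian}, that is, $\cc{f\star g}=\cc g\star\cc f$. We write $f=\sum_r\lambda^rf_r$. As a countable product of copies of $C^\infty(M)$, the algebra $\A(M)$ is a Fr\'echet algebra.

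A pre-Hilbert space is a $\mathbb C[[\lambda]]$-module with a positive definite $\mathbb C[[\lambda]]$-valued Hermitian product. A $^*$-representation is a $\mathbb C[[\lambda]]$-linear $^*$-homomorphism into its adjointable operators. The word \emph{closed}, without qualification, means ``kernel of a $^*$-representation'', and $\Lat(\A)$ is the lattice of closed $^*$-ideals of $\A$. Intersections of closed $^*$-ideals are closed, and so are their preimages under $^*$-homomorphisms. A closed $^*$-ideal $\J$ is \emph{saturated}: $\lambda f\in\J$ implies $f\in\J$. Hence it is stable under all the derivations $D_H=\frac{\im}{\lambda}[H,\cdot\,]$.

Taking Taylor series at $x\in M$ gives a surjective $^*$-homomorphism $j_x:\A(M)\to\hA_x$. Here $\hA_x$ is $\mathbb C[[y_1,\dots,y_n,\lambda]]$ with the induced product and the topology of coefficientwise convergence. The algebra $\hA_x$ is $\lambda$-adically complete and Noetherian modulo $\lambda$, so it is Noetherian. Every left ideal is thus the range of a continuous linear map $\hA_x^m\to\hA_x$. A continuous linear map between countable products of lines has closed range. Therefore all left ideals of $\hA_x$ are topologically closed, and the above map is open onto its range.

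Let $H_t$, $t\in[0,1]$, be a smooth family of Hermitian elements supported in a fixed compact set. The classical limit of $D_{H_t}$ is a Hamiltonian vector field, with flow $\phi_t$. Integrating order by order, one solves
\begin{equation}
\label{Heis}
 \dot\alpha_t=\alpha_t\circ D_{H_t},\qquad\alpha_0=\id
\end{equation}
uniquely in the form $\alpha_t=S_t\circ\phi_t^*$, where $S_t=\id+O(\lambda)$ is a series of differential operators. The $\alpha_t$ are $^*$-automorphisms, which we call \emph{Hamiltonian}. Along a trajectory $\gamma(t)=\phi_t(x)$ they induce isomorphisms $\hat\alpha_t:\hA_{\gamma(t)}\to\hA_x$, the \emph{transport} by $H$. The transport depends only on the germs of $H_s$ at the points $\gamma(s)$.

An \emph{equivalence} of star products is an isomorphism $S=\id+O(\lambda)$ given by differential operators. It can always be chosen $^*$-preserving. Indeed, $\cc S(f)=\cc{S\cc f}$ is another equivalence, so $S^{-1}\cc S=\exp D$ for a derivation $D=-\cc D$ of order $\lambda$, and $S\exp(D/2)$ commutes with conjugation.

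Any two star products on a contractible symplectic manifold are equivalent \cite{BCG}. On a Darboux ball $V\subseteq\mathbb C^n$ we may therefore work with the Wick product
\begin{equation}
\label{Wick}
 f\star g=\sum_\beta\frac{(2\lambda)^{|\beta|}}{\beta!}\,\partial_z^\beta f\;\partial_{\cc z}^\beta g .
\end{equation}
It satisfies $f\star z_k=z_kf$, $\cc z_k\star f=\cc z_kf$, $[z_k,f]=2\lambda\partial_{\cc z_k}f$ and $[f,\cc z_k]=2\lambda\partial_{z_k}f$.

Kontsevich's formality theorem \cite{Kon}, globalized as in \cite{Dol}, attaches to $\pi$ an equivalence class of star products. This class does not depend on the choices made in the globalization \cite[Thm.~2.6]{BDW}. It is therefore compatible with Poisson diffeomorphisms and with restriction to open subsets. It contains Hermitian star products, see \cite[Sect.~3]{Wal10}, and we call these the \emph{Kontsevich star products} of $(M,\pi)$.

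\section{Continuity of Closed $^*$-Ideals}
\label{ContSec}

In this section $\A=\A(M)$ carries an arbitrary star product.

\begin{theorem}
\label{ContThm}
Every closed $^*$-ideal of $\A$ is Fr\'echet closed.
\end{theorem}
\begin{proof}
Let $\rho$ be a $^*$-representation on $\HH$. Replacing $\HH$ by $\rho(1)\HH$, we assume that it is unital. Let $o(\varphi)\in\mathbb N\cup\{\infty\}$ be the $\lambda$-adic order of $\SP{\varphi,\varphi}$. For fixed $\varphi\ne0$ put $d(b)=o(\varphi)-o(\rho(b)\varphi)$. The Cauchy--Schwarz inequality gives $d(\cc b\star b)\ge2d(b)$. Since $d$ is bounded above by $o(\varphi)$, it follows that $d\le0$.

Thus $\HH^k=\{\varphi\;|\;o(\varphi)\ge k\}$ is an $\A$-submodule. The coefficient of $\lambda^k$ makes $G_k=\HH^k/\HH^{k+1}$ a complex pre-Hilbert space, on which $\A$ acts through a $^*$-representation of $C^\infty(M)$. For bounded $f$ we have $\|f\xi\|\le\sup|f|\,\|\xi\|$, because $c^2-|f|^2$ is the square of a real smooth function whenever $c>\sup|f|$.

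Fix $\psi\in\HH$ and consider the left ideals $N_k=\{b\;|\;\rho(b)\psi\in\HH^k\}$. As $\ker\rho$ is the intersection of these over all $k$ and $\psi$, it suffices to show that each is Fr\'echet closed. We have $N_0=\A$. Assume that $N=N_k$ is Fr\'echet closed, and define
\[
 \Theta:N\to G_k,\qquad\Theta b=[\rho(b)\psi].
\]
Then $\Theta(c\star b)=c_0\,\Theta b$ and $\ker\Theta=N_{k+1}$.

Call $x$ \emph{regular} if it has a neighbourhood $U$ such that $\Theta$ is continuous on $\{b\in N\;|\;\supp b\subseteq U\}$. The set $Z$ of non-regular points is finite. Otherwise, choose non-regular points $x_n$ and functions $\chi_n\in C_0^\infty(M)$ with values in $[0,1]$, with disjoint supports, and with $\chi_n=1$ near $x_n$. There are $b_n\in N$, supported in the interior of $\{\chi_n=1\}$, which satisfy $\|\Theta b_n\|>n$ and are so small that $b=\sum_nb_n$ converges. Then $b\in N$ and $\chi_n\star b=b_n$. This gives $n<\|\chi_n\Theta b\|\le\|\Theta b\|$ for all $n$, a contradiction.

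Now let $a_n\in\ker\Theta$ converge to $a$, and put $\xi=\Theta a$. If $\chi$ is supported close to a regular point, then $\chi\xi=\lim\Theta(\chi\star a_n)=0$. Hence $\chi\xi=0$ for all $\chi\in C_0^\infty(M\setminus Z)$. For $x\in Z$ choose real cut-off functions $\theta_x$, equal to $1$ near $x$ and with disjoint compact supports, and put $\xi_x=\theta_x\xi$. The vector $\eta=\xi-\sum_x\xi_x$ is annihilated by $C_0^\infty(M)$. A proper function $h\ge0$ exceeds any given $n$ after a compactly supported change, so $\SP{\eta,h\eta}\ge n\|\eta\|^2$ for all $n$. Therefore $\eta=0$, and it remains to show that $\xi_x=0$.

The function $(f-f(x))\theta_x$ is a uniform limit of functions in $C_0^\infty(M\setminus Z)$, so $f\xi_x=f(x)\xi_x$. The functional $\ell(b)=\SP{\xi_x,\Theta b}$ on $N$ therefore satisfies
\begin{equation}
\label{ell}
 \ell(c\star b)=c_0(x)\ell(b).
\end{equation}
We claim that $\ell$ is continuous. Granting this, $\|\xi_x\|^2=\ell(a)=\lim\ell(a_n)=0$, as required.

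Take coordinates $y$ centred at $x$, and a smooth function $r$ which equals $|y|^2$ near $x$ and is positive away from $x$. On $M\setminus\{x\}$ it has a $\star$-inverse $s$. Each derivative of each coefficient of $s$ is bounded near $x$ by a power of $|y|^{-1}$. Suppose that $b\in N$ and $j_xb=0$. Then $c=s\star b$ extends smoothly to $M$, and $c$ is the limit for $\varepsilon\to0$ of $\big((1-\kappa(y/\varepsilon))s\big)\star b$, where $\kappa$ is a cut-off function equal to $1$ near $0$. Hence $c\in N$, and $\ell(b)=\ell(r\star c)=0$ by (\ref{ell}).

So $\ell$ factors through the left ideal $j_xN$ of $\hA_x$. Let $j_xb_1,\dots,j_xb_m$ generate this ideal, with $b_i\in N$. By (\ref{ell}), the composition of $\ell$ with $(c_i)\mapsto\sum_ic_i\star j_xb_i$ is continuous on $\hA_x^m$. The latter map is open onto $j_xN$, which proves the claim.
\end{proof}

An ideal of $\A$ is not a module for the pointwise product, so Whitney's theorem does not apply to it directly. Its conclusion holds nevertheless.

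\begin{theorem}
\label{WhitneyThm}
Let $N\subseteq\A$ be a Fr\'echet closed left ideal. If $j_xf\in j_xN$ for all $x\in M$, then $f\in N$.
\end{theorem}
\begin{proof}
Let $u$ be a continuous linear functional vanishing on $N$. By the Hahn--Banach theorem it suffices to show that $u(f)=0$. There are $k$, $m_0$ and a compact set $K$ such that $|u(h)|\le C\max_{l<k}\|h_l\|_{C^{m_0}(K)}$. Let $m_1$ bound the total orders of $C_0,\dots,C_{k-1}$ near $K$, and put $m=m_0+m_1$. Write $j^m_xh$ for the $m$-jets at $x$ of $h_0,\dots,h_{k-1}$.

The formula $v(g)=u(g\star f)$, $g\in C^\infty(M)$, defines a distribution with support $F\subseteq K$, and $u(f)=v(1)$. Suppose that $F\ne\emptyset$. Choose $x_0\in F$ at which $\dim j_x^mN$ is maximal over $F$, and choose $b_1,\dots,b_p\in N$ whose jets form a basis of $j^m_{x_0}N$. At points $x\in F$ near $x_0$ these jets stay linearly independent, so they still form a basis. Hence there are uniformly bounded numbers $c_\nu(x)$ such that
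\[
 h^x=f-\sum_\nu c_\nu(x)b_\nu\quad\text{satisfies}\quad j^m_xh^x=0 .
\]
By Taylor's formula, $\partial^\beta h^x_l=O(\varepsilon^{m+1-|\beta|})$ within distance $O(\varepsilon)$ of $x$, uniformly in $x$, for $l<k$ and $|\beta|\le m$.

Let $g$ be supported close to $x_0$. Using a partition of unity adapted to a grid of mesh $\varepsilon$, write $g=\sum_ig^i$. Here the supports of the $g^i$ have diameter $O(\varepsilon)$ and bounded overlap, and $\partial^\alpha g^i=O(\varepsilon^{-|\alpha|})$. Discard the $g^i$ whose support misses $F$, and for the others pick $x_i\in F\cap\supp g^i$. Since $u$ vanishes on $N$,
\[
 v(g)=u\Big(\sum_ig^i\star h^{x_i}\Big).
\]
The derivatives which enter the estimate for $u$ are combinations, with bounded coefficients, of the products $\partial^\alpha g^i\,\partial^\beta h_l^{x_i}$ with $|\alpha|+|\beta|\le m$. These are $O(\varepsilon)$. So $v(g)=0$, contradicting $x_0\in F$. Thus $v=0$.
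\end{proof}

For a closed $^*$-ideal $\J$ we call the ideals $\J_x=j_x\J$ its \emph{Taylor ideals}. Its \emph{support} is the closed set $\supp\J=\{x\;|\;\J_x\ne\hA_x\}$.

\begin{corollary}
\label{SheafCor}
Let $\J$ be a closed $^*$-ideal of $\A(M)$.
\begin{enumerate}
\item[(i)] One has $f\in\J$ if and only if $j_xf\in\J_x$ for all $x$.
\item[(ii)] For $U$ open, $\J|_U=\{f\in\A(U)\;|\;j_xf\in\J_x\ \forall x\in U\}$ is a closed $^*$-ideal with Taylor ideals $\J_x$.
\item[(iii)] Closed $^*$-ideals on the members of an open cover, whose Taylor ideals agree on overlaps, are the restrictions of a unique closed $^*$-ideal of $\A(M)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) combines the two theorems. For (ii), let $\J=\ker\rho$. On the span of the vectors $\rho(g)\psi$, with $g$ compactly supported in $U$, set $\rho_U(f)\rho(g)\psi=\rho(f\star g)\psi$. This is well defined, since on finitely many such vectors it agrees with $\rho(f\star\chi)$ for a suitable cut-off function $\chi$. It is a $^*$-representation of $\A(U)$, and by (i) its kernel is $\J|_U$. The Taylor ideals are as stated because $\J|_U$ contains the restrictions of all elements of $\J$.

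For (iii), intersect the preimages in $\A(M)$ of the given ideals. The result is closed. By (i), it contains $\chi\star f$ whenever $f$ lies in the ideal given on $U$ and $\chi\in C_0^\infty(U)$. So it has the prescribed Taylor ideals.
\end{proof}

\section{Invariant Ideals and Symplectic Factors}
\label{InvSec}

\begin{definition}
A closed $^*$-ideal of $\A(M)$ is called invariant if it is preserved by all Hamiltonian automorphisms. These ideals form a sublattice $\Linv(M)$ of $\Lat(\A(M))$.
\end{definition}

By Corollary~\ref{SheafCor}, $\J$ is invariant if and only if every transport maps $\J_{\gamma(t)}$ onto $\J_{\gamma(0)}$. We may subdivide trajectories and cut off Hamiltonians, so invariance is a local property. The next lemma shows that one Hamiltonian for each trajectory is enough.

\begin{lemma}
\label{TransportLem}
Let $\J$ be closed, and let $\gamma$ be a trajectory of both $H$ and $H'$ starting at $x$. If the transport by $H'$ maps $\J_{\gamma(t)}$ onto $\J_x$ for all $t$, then so does the transport by $H$.
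\end{lemma}
\begin{proof}
By (\ref{Heis}), the automorphisms $\beta_t=\hat\alpha_t(\hat\alpha_t')^{-1}$ of $\hA_x$ satisfy
\[
 \dot\beta_t=\beta_t\delta_t,\qquad\delta_t=\hat\alpha_t'\,D_{H_t-H_t'}\,(\hat\alpha_t')^{-1}.
\]
Since $\J$ is saturated, the hypothesis shows that $\delta_t$ preserves $\J_x$. The classical limit of $\beta_t$ is a formal diffeomorphism fixing $x$, and that of $\delta_t$ is a vector field vanishing at $x$.

Fix $k$, and let $d$ bound the orders of the differential operators occurring in $\beta_t$ and $\delta_t$ modulo $\lambda^k$. Let $V_{k,m}$ be the space of series $a\in\hA_x$ such that $a_l$ vanishes to order at least $m-ld$ for each $l<k$. It has finite codimension and is stable under $\beta_t$ and $\delta_t$. On $\hA_x/V_{k,m}$ we have a linear ordinary differential equation whose generator preserves the image of $\J_x$. So $\beta_t$ preserves this image too. As $\J_x$ is topologically closed, it is the intersection of the spaces $\J_x+V_{k,m}$. Hence $\beta_t\J_x=\J_x$.
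\end{proof}

Let $P$ be a Poisson manifold and $Q$ a symplectic manifold, each with a star product, and give $P\times Q$ the tensor product of the two. If $\zeta$ denotes coordinates centred at $q\in Q$, then $\hA_{(x,q)}=\hA_x[[\zeta]]$ as a vector space. The ideal of this algebra generated by an ideal $E\subseteq\hA_x$ is $E[[\zeta]]$, since it is topologically closed.

\begin{proposition}
\label{FactorProp}
Let $W\subseteq P\times Q$ be open, and assume that the projection $p:W\to P$ is onto and has connected fibres. For $\I\in\Linv(P)$ there is a unique $p^\sharp\I\in\Linv(W)$ with Taylor ideals $\I_x[[\zeta]]$. The map $p^\sharp:\Linv(P)\to\Linv(W)$ is a lattice isomorphism.
\end{proposition}
\begin{proof}
Cover $W$ by boxes $U\times V$ with $V$ a Darboux ball. An equivalence acting only on $V$ fixes $p^*\A(U)$ pointwise, so we may assume that $V$ carries the Wick product.

\emph{Construction.} Let $\I|_U=\ker\rho$, and let $\mathcal K$ consist of the $f\in\A(U\times V)$ with $j_{(x,q)}f\in\I_x[[\zeta]]$ at all points. This is a $^*$-ideal with Taylor ideals $\I_x[[\zeta]]$. Since $\I|_U$ is Fr\'echet closed and determined by its Taylor ideals, $f\in\mathcal K$ if and only if $f(\cdot,q)\in\I|_U$ for all $q\in V$. For a point $q$ and a vector $\psi$, put $\Omega(f)=\SP{\psi,\rho(f(\cdot,q))\psi}$. By (\ref{Wick}),
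\[
 \Omega(\cc f\star f)=\sum_\beta\frac{(2\lambda)^{|\beta|}}{\beta!}\SP{\psi_\beta,\psi_\beta}\ge0,\qquad
 \psi_\beta=\rho\big(\partial_{\cc z}^\beta f(\cdot,q)\big)\psi .
\]
All these positive functionals vanish on the ideal $\mathcal K$, so their GNS representations do. Conversely, if $f$ is in the kernel of all these representations, the terms with $\beta=0$ show that $f\in\mathcal K$. Hence $\mathcal K$ is closed. By Corollary~\ref{SheafCor} these ideals glue to a closed $^*$-ideal $p^\sharp\I$.

\emph{Invariance.} Let $\gamma(t)=(x(t),q(t))$ be a trajectory of $H$ which lies in a box, and let $H_{t,0}$ be the classical limit of $H_t$. Then $\gamma$ is also a trajectory of
\[
 H_t'(x,q)=H_{t,0}(x,q(t))+H_{t,0}(x(t),q).
\]
The transport by $H'$ is the tensor product of a transport on $P$ and a transport on $Q$. As $\I$ is invariant, it maps $\I_{x(t)}[[\zeta]]$ onto $\I_{x(0)}[[\zeta]]$. By Lemma~\ref{TransportLem}, $p^\sharp\I$ is invariant.

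\emph{Bijectivity.} We have $\I_x=(p^\sharp\I)_{(x,q)}\cap\hA_x$, so $p^\sharp$ is an order embedding. Let $\J\in\Linv(W)$. By saturation and the formulas following (\ref{Wick}), $\J_{(x,q)}$ is stable under pointwise multiplication by the $\zeta$'s and under $\partial_\zeta$. Being topologically closed, it is stable under
\[
 a\longmapsto\sum_\beta\frac{(-\zeta)^\beta}{\beta!}\,\partial_\zeta^\beta a=a|_{\zeta=0}.
\]
Thus $\J_{(x,q)}=E_{x,q}[[\zeta]]$ with $E_{x,q}=\J_{(x,q)}\cap\hA_x$. Linear Hamiltonians on $V$ generate translations, and their transports are the identity on $\hA_x$. Therefore $E_{x,q}$ is locally constant in $q$. The fibres of $p$ are connected, so it depends only on $x$, and we call it $E_x$.

On a box, $\{a\in\A(U)\;|\;p^*a\in\J|_{U\times V}\}$ is a closed $^*$-ideal whose Taylor ideals are contained in the $E_x$. By Corollary~\ref{SheafCor}, it contains $f(\cdot,q)$ for every $f\in\J|_{U\times V}$ and $q\in V$. So its Taylor ideals are exactly the $E_x$. These ideals glue to a closed $^*$-ideal $\I$ of $\A(P)$. It is invariant, because the transport by $H$ on $P$ is the restriction to $\hA_x$ of the transport by $p^*H$. Clearly $\J=p^\sharp\I$.
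\end{proof}

\section{Morita Equivalent Poisson Manifolds}
\label{MoritaSec}

We use the language of Dirac structures, see e.g.\ \cite{BWe}. Write $L_\pi=\{(\pi^\sharp\xi,\xi)\}$ for the graph of $\pi$. For a Dirac structure $L$, a map $g$ and a closed two-form $B$, put
\[
 g^!L=\{(v,g^*\xi)\;|\;(g_*v,\xi)\in L\},\qquad e^BL=\{(v,\xi+\iota_vB)\;|\;(v,\xi)\in L\}.
\]
Then $g^!e^BL=e^{g^*B}g^!L$. If $(Q,\Omega)$ is symplectic, the product Poisson structure on $P\times Q$ has graph $e^{\mathrm{pr}_Q^*\Omega}\,\mathrm{pr}_P^!L_\pi$.

\begin{definition}[\cite{FM18}]
A weak dual pair between $(P_1,\pi_1)$ and $(P_2,\pi_2)$ is a manifold $S$ with a closed two-form $\omega$ and surjective submersions $\mu_i:S\to P_i$ such that
\begin{equation}
\label{WDP}
 \mu_1^!L_{\pi_1}=e^\omega\mu_2^!L_{\pi_2}.
\end{equation}
It has connected fibres if both $\mu_1$ and $\mu_2$ do.
\end{definition}

Suppose that $\omega$ is symplectic, $\mu_1$ is Poisson, $\mu_2$ is anti-Poisson, and their fibres are symplectically orthogonal. Then (\ref{WDP}) holds, as both sides equal $\ker d\mu_1+e^\omega\ker d\mu_2$. A Morita equivalence in the sense of Xu is such a pair in which the $\mu_i$ are complete and have connected, simply connected fibres. Gauge transformations are the case $S=P_1=P_2$, $\mu_i=\id$.

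\begin{lemma}
\label{TubeLem}
Let $p:Y\to P$ be a submersion, and let $X\subseteq Y$ be a closed submanifold such that $p|_X$ is a submersion. Then $X$ has arbitrarily small neighbourhoods which are open disc bundles $r:W\to X$ with $p\circ r=p$. If $p|_X$ is onto with connected fibres, so is $p|_W$.
\end{lemma}
\begin{proof}
A complement of $\ker d(p|_X)$ in $(\ker dp)|_X$ is a normal bundle of $X$. Apply to it the exponential map of a metric on the fibres of $p$.
\end{proof}

A submanifold $X$ of a Poisson manifold $(Y,\Pi)$ is a \emph{Poisson transversal} if $TY|_X=TX\oplus N$, where $N=\Pi^\sharp(TX^\circ)$. Equivalently, $X$ is transverse to the leaves and the pull-back of $L_\Pi$ to $X$ is the graph of a Poisson structure $\pi_X$. In this case $N$ is a symplectic vector bundle. By \cite[Thm.~1]{FM17}, the Poisson structure near $X$ is determined by $\pi_X$ and the symplectic vector bundle $N$, up to a Poisson diffeomorphism fixing $X$.

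\begin{proposition}
\label{StableProp}
Given a weak dual pair with connected fibres, there are a disc bundle $r:X\to S$, symplectic manifolds $Q_i$, and closed embeddings $X\hookrightarrow P_i\times Q_i$ with first components $\mu_i\circ r$, such that the identity of $X$ extends to a Poisson diffeomorphism between neighbourhoods of $X$ in $P_1\times Q_1$ and in $P_2\times Q_2$.
\end{proposition}
\begin{proof}
Embed $S$ in $P_1\times T^*S$ by $\mu_1$ and the zero section. Let $r:X\to S$ be a neighbourhood as in Lemma~\ref{TubeLem}, and put $g_i=\mu_i\circ r$. Then $X$ is a Poisson manifold and $g_1=\mathrm{pr}_{P_1}$. Let $B_1$ be the pull-back to $X$ of the canonical form of $T^*S$, and let $B_2=B_1+r^*\omega$. By (\ref{WDP}),
\begin{equation}
\label{TwoForms}
 L_{\pi_X}=e^{B_1}g_1^!L_{\pi_1}=e^{B_2}g_2^!L_{\pi_2}.
\end{equation}

Let $(E,\sigma)$ be any symplectic vector bundle over $X$. Choose a closed two-form $\tilde\sigma$ on $E$ which equals $0\oplus\sigma$ on $TE|_X=TX\oplus E$. For instance, take the differential of the one-form $v\mapsto\frac12\sigma(e,v^{\mathrm{vert}})$, $v\in T_eE$, defined by a linear connection. On $T^*X\oplus E$, the sum of the pull-backs of $\omega_{\mathrm{can}}$, $B_i$ and $\tilde\sigma$ is closed. It is non-degenerate on a neighbourhood $Q_i(E)$ of the zero section, and it restricts to $B_i$ on the zero section.

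Embed $X$ in $P_i\times Q_i(E)$ by $g_i$ and the zero section. The image is closed, and it is transverse to the leaves since $g_i$ is a submersion. The induced Dirac structure is $e^{B_i}g_i^!L_{\pi_i}$, which is $L_{\pi_X}$ by (\ref{TwoForms}). So $X$ is a Poisson transversal, with induced structure $\pi_X$ for both values of $i$.

Let $N_i(E)$ be its symplectic normal bundle. Along $X$, the Poisson tensor is the direct sum of the one for $E=0$ and $\sigma^{-1}$. Hence $N_i(E)=N_i(0)\oplus E$. Now take
\[
 Q_1=Q_1(N_2(0)),\qquad Q_2=Q_2(N_1(0)).
\]
Both normal bundles are then isomorphic to $N_1(0)\oplus N_2(0)$, and the normal form theorem applies.
\end{proof}

To quantize this statement we need the behaviour of Kontsevich's construction under products. The following lemma is probably known to experts.

\begin{lemma}
\label{ProductLem}
If $\star'$ and $\star''$ are Kontsevich star products on $M'$ and $M''$, then $\star'\otimes\star''$ is a Kontsevich star product on $M'\times M''$.
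\end{lemma}
\begin{proof}
We recall the globalization from \cite[Sect.~2]{BDW}, compare also \cite{CFT}. One chooses a Fedosov differential $D$ on the bundle of formal functions on the tangent spaces. Locally $D=d+\nu$, where $\nu$ is a one-form with values in fibrewise vector fields. Let $\tau$ be the lift to $D$-flat sections, and let $\hbar$ be the appropriate multiple of $\im\lambda$. Kontsevich's graph formula, applied fibrewise to $\nu+\hbar\tau(\pi)$, gives a Maurer--Cartan element with three components: a product $\bullet$, a connection $\nabla=d+A$, and a function-valued two-form $F$. They come from graphs with $m=2$, $1$ and $0$ vertices on the real line.

A star product $\star$ is in the class of $\pi$ if and only if $(\bullet,\nabla,F)$ is gauge equivalent to $(\tau(\star),D,0)$. The gauge group is generated by fibrewise operators $R=\id+O(\lambda)$, acting by conjugation, and by function-valued one-forms $\vartheta=O(\lambda)$. The latter add $[\vartheta,\cdot\,]_\bullet$ to $\nabla$ and $\nabla\vartheta+\vartheta\bullet\vartheta$ to $F$.

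On $M'\times M''$ we use $D=D'+D''$. Each vertex in the upper half-plane then carries primed or double-primed data. A graph with an edge between vertices of different kinds contributes zero, because the variables are separated. Consider one of the remaining graphs, with $n'\geq1$ and $n''\geq1$ vertices of the two kinds. Its weight form is pulled back along the map of configuration spaces
\[
 C_{n'+n'',m}\longrightarrow C_{n',m}\times C_{n'',m},\qquad\dim C_{n,m}=2n+m-2 .
\]
For $m=2$ this map is an open embedding with complement of measure zero, so the weight is the product of the two weights. For $m<2$ the target has smaller dimension than the source, so the weight vanishes. It follows that
\[
 \bullet=\bullet'\otimes\bullet'',\qquad A=A'+A'',\qquad F=F'+F''.
\]
Let $(R',\vartheta')$ and $(R'',\vartheta'')$ be gauge transformations for the two factors. The forms $\vartheta'$ and $\vartheta''$ graded commute, and the connection of each factor annihilates the form of the other. Hence $(R'\otimes R'',\vartheta'+\vartheta'')$ takes $(\bullet,\nabla,F)$ to $(\tau(\star')\otimes\tau(\star''),D,0)$, which is $(\tau(\star'\otimes\star''),D,0)$.
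\end{proof}

\begin{theorem}
\label{MainThm}
Let $P_1\xleftarrow{\mu_1}S\xrightarrow{\mu_2}P_2$ be a weak dual pair with connected fibres, for example a Morita equivalence of Poisson manifolds. Equip $P_1$ and $P_2$ with Kontsevich star products. Then there is a lattice isomorphism
\[
 \Phi:\Linv(P_1)\longrightarrow\Linv(P_2)
\]
such that $\mu_1^{-1}(\supp\I)=\mu_2^{-1}(\supp\Phi(\I))$ for all $\I$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{StableProp}, and identify the two neighbourhoods of $X$ with a single Poisson manifold $O$. It has projections $p_i:O\to P_i$, and each $p_i|_X=\mu_i\circ r$ is a surjective submersion with connected fibres. Choose Kontsevich star products on $Q_1$ and $Q_2$. By Lemma~\ref{ProductLem} and naturality, the tensor products on $P_1\times Q_1$ and $P_2\times Q_2$ restrict to two Kontsevich star products on $O$. These are related by a $^*$-preserving equivalence. Such an equivalence respects closed $^*$-ideals, Hamiltonian automorphisms, restrictions and supports, so we may identify the two products.

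By Lemma~\ref{TubeLem} there are neighbourhoods $W_1\supseteq W_2\supseteq W_3\supseteq W_4$ of $X$ in $O$ such that $p_1$ has connected fibres on $W_1$ and $W_3$, and $p_2$ has connected fibres on $W_2$ and $W_4$. Consider the restriction maps
\[
 \Linv(W_1)\xrightarrow{\ a\ }\Linv(W_2)\xrightarrow{\ b\ }\Linv(W_3)\xrightarrow{\ c\ }\Linv(W_4).
\]
The isomorphisms $p_i^\sharp$ of Proposition~\ref{FactorProp} commute with restriction. Hence $ba$ and $cb$ are order isomorphisms. Then $b$ is surjective and injective, and its inverse $a(ba)^{-1}$ preserves the order. We set $\Phi=(p_2^\sharp)^{-1}\circ b^{-1}\circ p_1^\sharp$. The statement on supports follows by intersecting the equality $\supp p_i^\sharp\I=p_i^{-1}(\supp\I)$ with $X$.
\end{proof}

\section{Examples from Poisson Geometry}
\label{ExSec}

We begin with Hamiltonian reduction. Let a connected Lie group $G$ act freely and properly on a symplectic manifold $S$, with an equivariant momentum map $\mu$ whose fibres are connected. Then $S/G\leftarrow S\to\mu(S)\subseteq\mathfrak g^*$ is a dual pair with connected fibres, and Theorem~\ref{MainThm} gives $\Linv(S/G)\cong\Linv(\mu(S))$. In particular,
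\[
 \Linv(T^*E/G)\cong\Linv(\mathfrak g^*)
\]
for every connected principal $G$-bundle $E$. So the invariant closed $^*$-ideals for a particle in a Yang--Mills field depend only on the Lie algebra of the structure group.

The closed $^*$-ideals of $C^\infty(M)$ over $\mathbb C$ are the vanishing ideals of closed subsets \cite[Sect.~6]{BW01}. The quantum counterpart in the symplectic case is as follows.

\begin{proposition}
\label{SymplProp}
For any star product on a symplectic manifold $M$, the closed $^*$-ideals are exactly the ideals $\J^F=\{f\;|\;j_xf=0\ \forall x\in F\}$ with $F\subseteq M$ a closed subset. The ideal $\J^F$ is invariant if and only if $F$ is a union of components.
\end{proposition}
\begin{proof}
Let $\J$ be closed, and let $F$ be the set of points at which $f_0$ is flat for all $f\in\J$. If $x\notin F$, applying suitable derivations $D_H$ produces $f\in\J$ with $f_0(x)\ne0$. So $\J_x=\hA_x$, and $\J^F\subseteq\J$ by Corollary~\ref{SheafCor}. If $f\in\J$, then $f_0\in\J^F\subseteq\J$, hence $(f-f_0)/\lambda\in\J$. By induction all $f_r$ are flat on $F$, and $\J=\J^F$.

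Conversely, evaluation at $x$ is a positive functional for (\ref{Wick}). The kernel of its GNS representation is a proper closed $^*$-ideal containing $\J^{\{x\}}$, so it equals $\J^{\{x\}}$ by the first part. Intersections give all $\J^F$. Finally, Hamiltonian flows act transitively on each component.
\end{proof}

Thus the full lattice $\Lat(\A(M))$ remembers the topological space $M$. Since $\mathbb R^2$ is Morita equivalent to a point, the invariance condition in Theorem~\ref{MainThm} cannot be omitted.

Now let $M$ be any Poisson manifold with a Kontsevich star product, and let $L$ be an embedded symplectic leaf. By Weinstein's splitting theorem \cite{Wei}, each $x\in L$ has a neighbourhood $U\times V$ which meets $L$ in $\{0\}\times V$, where $V$ is a Darboux ball and the Poisson structure of $U$ vanishes at $0$. By Lemma~\ref{ProductLem}, the star product is there equivalent to a tensor product. We call the Taylor algebra $\T_x$ of $\A(U)$ at $0$ the \emph{transverse quantum algebra}.

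\begin{theorem}
\label{LeafThm}
Let $L$ be a closed embedded leaf and $x\in L$. Then $\pi_1(L,x)$ acts on $\Lat(\T_x)$, and the lattice of invariant closed $^*$-ideals of $\A(M)$ with support in $L$ is isomorphic to the lattice of fixed points $\Lat(\T_x)^{\pi_1(L,x)}$.
\end{theorem}
\begin{proof}
For $O\subseteq L$ open, let $\mathcal S(O)$ be the set of invariant closed $^*$-ideals of $\A(M\setminus(L\setminus O))$ with support in $O$. By Corollary~\ref{SheafCor}, $\mathcal S$ is a sheaf on $L$, and it can be computed in any neighbourhood of $O$. For a ball $V'\subseteq V$, Proposition~\ref{FactorProp} identifies $\mathcal S(\{0\}\times V')$ with the invariant closed $^*$-ideals of $\A(U)$ with support in $\{0\}$. This identification is compatible with restriction to smaller balls.

By Corollary~\ref{SheafCor}, a closed $^*$-ideal of $\A(U)$ has support in $\{0\}$ if and only if it contains $\ker j_0$. Such ideals are therefore the preimages of the closed $^*$-ideals of $\T_x$. They are all invariant: the point $0$ is fixed by every Hamiltonian flow, and Lemma~\ref{TransportLem} applies with $H'=0$. Hence $\mathcal S$ is a locally constant sheaf of lattices with stalk $\Lat(\T_x)$. Its global sections are the fixed points of the monodromy.
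\end{proof}

An embedded leaf $L$ is closed in some open subset $O$ of $M$. A fixed point in $\Lat(\T_x)$ then gives a closed $^*$-ideal of $\A(O)$ with support in $L$. Its preimage in $\A(M)$ is invariant and does not depend on $O$. We call it \emph{induced} from $\T_x$.

\begin{corollary}
If $M$ has finitely many symplectic leaves, then every invariant closed $^*$-ideal is a finite intersection of ideals induced from transverse quantum algebras.
\end{corollary}
\begin{proof}
Let $\J=\ker\rho$ be invariant and proper. Its support is a union of leaves, and we argue by induction on their number. By Baire's theorem, a compact piece of some leaf $L$ has non-empty interior in $\supp\J$. Moving it with Hamiltonian flows, we see that $L$ is embedded and open in $\supp\J$. Put $O=M\setminus(\supp\J\setminus L)$. By Theorem~\ref{LeafThm}, the preimage $\J'$ of $\J|_O$ in $\A(M)$ is an induced ideal.

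Let $\J''=\{f\;|\;f\star\J'\subseteq\J\}$. This is the kernel of the restriction of $\rho$ to the span of $\rho(\J')\HH$, so it is closed, and it is invariant. It contains $\J$ and all elements with compact support in $O$. Hence $\supp\J''\subseteq\supp\J\setminus L$. If $f\in\J'\cap\J''$, then $f\star\cc f\in\J$, and so $f\in\J$. Thus $\J=\J'\cap\J''$, and the induction hypothesis applies to $\J''$.
\end{proof}

The vanishing ideal of a leaf need not deform to an ideal of the star product, even if the leaf is a point \cite{Wil}. Theorem~\ref{LeafThm} shows that the obstructions lie in the transverse algebra and its monodromy. They vanish in the following case.

\begin{corollary}
Let $L$ be a closed embedded leaf whose isotropy Lie algebra $\mathfrak g$ is semisimple. Then there is exactly one invariant closed $^*$-ideal whose classical limit is the vanishing ideal of $L$.
\end{corollary}
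\begin{proof}
The transverse Poisson structure is formally linearizable \cite{Wei}. So $\T_x$ is the Taylor algebra at $0$ of Kontsevich's product on $\mathfrak g^*$, which is equivalent to the Baker--Campbell--Hausdorff product \cite{Kon,Dito}. For the latter, evaluation at $0$ is a character $\chi$ with values in $\mathbb C[[\lambda]]$. It is the only one. Indeed, $\mathfrak g=[\mathfrak g,\mathfrak g]$ forces every character to vanish on the linear coordinates $y_k$, and $\T_x=\mathbb C[[\lambda]]+\sum_k\T_x\star y_k$. By uniqueness $\chi$ is a $^*$-character, so $\ker\chi$ is closed.

A saturated ideal of $\T_x$ whose classical limit is the maximal ideal has quotient $\mathbb C[[\lambda]]$, and therefore equals $\ker\chi$. This condition on the classical limit does not depend on the splitting. So it selects exactly one element in each stalk of $\mathcal S$, and these form a global section $\J$. In a splitting chart, $\J$ is the kernel of $\chi\otimes\id$, and it contains $f-(\chi\otimes\id)f$ for every $f$. Its classical limit is thus the vanishing ideal of $L$, locally and hence, by a partition of unity, globally.
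\end{proof}

\begin{remark}
\label{SharpRem}
\upshape
It is not enough in Theorem~\ref{MainThm} that the star products be locally equivalent to Kontsevich's. Take $M=\mathbb R\times T^2$ with coordinates $(t,q,p)$, where $q$ and $p$ have period $1$, and $\pi=\partial_q\wedge\partial_p$. This is joined to $(\mathbb R,0)$ by a weak dual pair with connected fibres. For a Kontsevich star product, the transverse algebra of the leaf $\{t=0\}$ is $\mathbb C[[t,\lambda]]$ and the monodromy is trivial. The ideals $(t-c\lambda)$, $c\in\mathbb R$, give infinitely many invariant closed $^*$-ideals supported on this leaf.

Consider instead the Weyl--Moyal product of $(\partial_q+\lambda\partial_t)\wedge\partial_p$. Locally it is equivalent to the previous one, by the substitution $t\mapsto t-\lambda q$. The proof of Theorem~\ref{LeafThm} still applies, but the monodromy is now generated by $\exp(\lambda\partial_t)$. A saturated ideal fixed by it is stable under $\partial_t$, so it is zero or everything. Only one proper invariant closed $^*$-ideal is supported on the leaf.
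\end{remark}

\end{document}
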